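\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\ed}[1]{[\mathsf{#1}]}

\title{The Pons--Batle identity by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Pons--Batle recurrence for the number of tree-child networks by a direct double count. The proof consists of a degree count, three local operations on networks, and inclusion--exclusion for two sets. It is self-contained and uses no induction, words, tableaux or generating functions.
\end{abstract}

\section{Introduction}

A \emph{binary phylogenetic network} is a finite acyclic directed graph without parallel edges whose nodes have the following (indegree, outdegree) pairs: one \emph{root} $(0,1)$; \emph{leaves} $(1,0)$, labelled bijectively by $1,\dots,n$; \emph{tree nodes} $(1,2)$; and \emph{reticulations} $(2,1)$. A \emph{tree edge} is an edge whose head is not a reticulation. The network is \emph{tree-child} \cite{CRV} if every node other than a leaf has an outgoing tree edge.

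Let $\TC(n,k)$ be the set of tree-child networks with $n$ leaves and $k$ reticulations, up to label-preserving isomorphism, and let $a_{n,k}=|\TC(n,k)|$. We have $a_{1,0}=1$, and $a_{n,k}=0$ unless $0\le k<n$. The following identity was conjectured by Pons and Batle \cite{PB}.

\begin{theorem}
For all $n\ge2$ and $0\le k<n$,
\[
a_{n,k}=(n-k+1)\,a_{n,k-1}+\frac{n(2n+k-3)}{n-k}\,a_{n-1,k}.
\]
\end{theorem}

\paragraph{Known proofs.}
We know of four papers that prove the theorem, all from 2026.
\begin{itemize}
\item Lin, Liu, Liu, Liu and Xin \cite{LLLLX} gave the first proof. Chang, Fuchs, Liu, Wallner and Yu \cite{CFLWY} had encoded the networks by words. This reduces the theorem to an identity for Young tableaux with walls, which \cite{LLLLX} proves by a long computation.
\item H.~Yu and Zhang \cite{YZ} work directly with networks. They split a network at the root into two smaller ones and obtain a quadratic convolution for $a_{n,k}$. From it they derive two further convolution recurrences, which they compare by induction.
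\item Lin, Liu and Liu \cite{LLL} deduce the tableau identity from a symmetry of a three-parameter family of tableaux introduced in \cite{LWY}. They prove the symmetry in two ways: by two short inductions, and by a bijection with decorated multigraphs. To return to tree-child networks they use the encoding of \cite{CFLWY}.
\item Pons Viver \cite{PV} builds on the root split of \cite{YZ} to construct a recursive bijection between networks and Pons--Batle words augmented by leaf labels.
\end{itemize}
The simplest of these are the proof in \cite{YZ} and the inductive proof in \cite{LLL}.

\paragraph{What is new.}
We give a proof that is local and not inductive. It involves only the three sets $\TC(n,k)$, $\TC(n,k-1)$ and $\TC(n-1,k)$ that occur in the statement, and each map between them adds or removes just two nodes. No network is decomposed or encoded, there is no auxiliary recurrence, and no earlier result is assumed. The proof gives the theorem in full, though not the tableau symmetry of \cite{LLL} or the explicit bijection of \cite{PV}.

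Two of our three operations are known. Step~2 below is Lemma~4.1 of \cite{YZ}. Free nodes and the edge insertion of Step~3 are standard tools; see \cite{CZ,FYZ,YZa}. We prove what we need about both. To our knowledge, the new ingredients are the balance equation of Step~1, the merging operation of Step~4, and the cancellation in Step~5.

\section{The proof}

From now on, ``network'' means tree-child network. We sort nodes into five types:
\begin{center}
\begin{tabular}{ll}
$\ty O$, $\ty L$, $\ty R$: & the root, a leaf, a reticulation, respectively;\\
$\ty P$: & a tree node that is a parent of a reticulation;\\
$\ty F$: & any other tree node, called a \emph{free node}.
\end{tabular}
\end{center}
An edge leaving a free node is a \emph{free edge}; it is a tree edge. An edge $e$ is \emph{below} an edge $f$ if some directed path has first edge $f$ and last edge $e$. In particular, every edge is below itself.

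Equating the sums of indegrees and outdegrees shows that a network in $\TC(n,k)$ has $n+k-1$ tree nodes. By the tree-child condition, both parents of a reticulation are tree nodes, and no node has two reticulation children. So there are $2k$ nodes of type $\ty P$, and the network has
\begin{equation}\label{eq:counts}
n-k-1\ \text{ free nodes}\qquad\text{and}\qquad 2n+k-1\ \text{ tree edges}.
\end{equation}

We use two routine facts without further mention. First, the tree-child condition by itself excludes parallel edges, since their tail would have a reticulation as its only child. Second, a network has no nontrivial label-preserving automorphism, so different markings of its nodes or edges are never isomorphic. Indeed, a lowest moved node would be the only parent of a fixed child, which is impossible.

Fix $n\ge2$ and $0\le k<n$, and put $m=n-k$. For types $\ty X$ and $\ty Y$, let
\[
\ed{XY}=\text{the number of edges from type $\ty X$ to type $\ty Y$, summed over all $N\in\TC(n,k)$.}
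\]
Let $\Omega$ be the set of triples $(M,e,f)$ in which $M\in\TC(n,k-1)$ and $e,f$ are free edges of $M$ with different tails. (It is empty if $k=0$.) Define
\[
A=\{(M,e,f)\in\Omega: e\text{ is not below }f\},\qquad
B=\{(M,e,f)\in\Omega: f\text{ is not below }e\}.
\]
By \eqref{eq:counts}, each $M\in\TC(n,k-1)$ has $m$ free nodes and hence $2m$ free edges.

\subsection*{Step 1. A balance equation}

In a network $N\in\TC(n,k)$, let $S$ consist of the root and the free nodes. Then $|S|=m$, and each node of $S$ has one more outgoing edge than incoming edges. So the number of edges leaving $S$, minus the number entering $S$, is $m$.

No node of $S$ has a reticulation child, and the child of the root is not a leaf because $n\ge2$. Hence the edges leaving $S$ are those of types $\ty{FL}$, $\ty{OP}$ and $\ty{FP}$. The edges entering $S$ are those of types $\ty{PF}$ and $\ty{RF}$. Summing over $N$ gives
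\begin{equation}\label{eq:balance}
m\,a_{n,k}=\ed{FL}+\ed{OP}+\ed{FP}-\ed{PF}-\ed{RF}.
\end{equation}

\subsection*{Step 2. Adding a leaf}

Given an edge of type $\ty{FL}$, delete the leaf and suppress its parent. The other child of that parent is not a reticulation, so we obtain a network on the remaining $n-1$ labels with a marked tree edge. Conversely, subdividing any tree edge of such a network and attaching the missing leaf gives a network with a marked edge of type $\ty{FL}$. These operations are mutually inverse. There are $n$ choices of label and, by \eqref{eq:counts}, $2n+k-3$ choices of tree edge. Thus
\begin{equation}\label{eq:leaf}
\ed{FL}=n(2n+k-3)\,a_{n-1,k}.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1cm,y=0.85cm,every node/.style={inner sep=1.5pt}]
\node (a) at (0,3) {$\bullet$};   \node (b) at (0,0) {$\bullet$};
\node (c) at (1.2,3) {$q$};       \node (d) at (1.2,0) {$\bullet$};
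\draw[->] (a)--node[left]{$e$}(b); \draw[->] (c)--node[right]{$f$}(d);
\node at (2.4,1.5) {$\longleftrightarrow$};
\node (a2) at (3.5,3) {$\bullet$}; \node (p2) at (3.5,1.9) {$p$};
\node (b2) at (3.5,0) {$\bullet$};
\node (c2) at (4.7,3) {$q$};       \node (r2) at (4.7,1.1) {$r$};
\node (d2) at (4.7,0) {$\bullet$};
\draw[->] (a2)--(p2); \draw[->] (p2)--(b2);
\draw[->] (c2)--(r2); \draw[->] (r2)--(d2); \draw[->] (p2)--(r2);
\begin{scope}[xshift=7.6cm]
\node (p) at (0,3) {$p$};   \node (x) at (0,0) {$x$};
\node (q) at (1.2,3) {$q$}; \node (y) at (1.2,0) {$y$};
\draw[->] (p)--node[left]{$e$}(x); \draw[->] (q)--node[right]{$f$}(y);
\node at (2.4,1.5) {$\longleftrightarrow$};
\node (p3) at (3.4,3) {$p$}; \node (q3) at (4.6,3) {$q$};
\node (r3) at (4,2) {$r$};   \node (w3) at (4,1) {$w$};
\node (x3) at (3.4,0) {$x$}; \node (y3) at (4.6,0) {$y$};
\draw[->] (p3)--(r3); \draw[->] (q3)--(r3); \draw[->] (r3)--(w3);
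\draw[->] (w3)--(x3); \draw[->] (w3)--(y3);
\end{scope}
\end{tikzpicture}
\caption{Two ways to create a reticulation: linking (left) and merging (right).}
\label{fig}
\end{figure}

\subsection*{Step 3. Linking two edges}

Take $M\in\TC(n,k-1)$, a free edge $f$ with tail $q$, and a tree edge $e$ that is not below $f$. Subdivide $e$ by a new node $p$, subdivide $f$ by a new node $r$, and add the edge $p\to r$ (Figure~\ref{fig}). No cycle arises, because $e$ is not below $f$. The nodes $p$ and $r$ have outgoing tree edges, $q$ keeps one, and no other node loses one. So we obtain a network $N\in\TC(n,k)$ with a marked node $p$ of type $\ty P$. \emph{The only node of $M$ that changes type is $q$}, from $\ty F$ to $\ty P$.

Conversely, let $p$ have type $\ty P$ in $N\in\TC(n,k)$. Let $r$ be its reticulation child and $q$ the other parent of $r$. Delete $p\to r$, and suppress $p$ and $r$ to form edges $e$ and $f$, respectively. Both are tree edges, so the result is a network in which $q$ is free. Since $N$ is acyclic, $e$ is not below $f$. The two operations are mutually inverse.

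A node of type $\ty P$ has one incoming edge and one outgoing tree edge. We can therefore read three terms of \eqref{eq:balance} from this bijection.
\begin{itemize}
\item The parent of $p$ is the root exactly when $e$ is the edge leaving the root. Then $f$ can be any of the $2m$ free edges of $M$.
\item The parent of $p$ is free in $N$ exactly when $e$ leaves a free node of $M$ other than $q$, that is, when $(M,e,f)\in A$.
\item The node $p$ has a free child in $N$ exactly when $e$ enters a free node $u\ne q$ of $M$. For any such $u$, an edge leaving $u$ is below $f$ if and only if the edge entering $u$ is below $f$. So replacing $e$ by either edge leaving $u$ gives two elements of $A$, and each element of $A$ arises exactly once.
\end{itemize}
Hence
\begin{equation}\label{eq:link}
\ed{OP}=2m\,a_{n,k-1},\qquad \ed{FP}=|A|,\qquad \ed{PF}=\tfrac12|A|.
\end{equation}

\subsection*{Step 4. Merging two edges}

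Take $(M,e,f)\in A\cap B$, and write $e=(p\to x)$ and $f=(q\to y)$. Replace $e$ and $f$ by two new nodes $r,w$ and the five edges
\[
p\to r,\qquad q\to r,\qquad r\to w,\qquad w\to x,\qquad w\to y
\]
(Figure~\ref{fig}). Since $M$ is acyclic and neither of $e,f$ is below the other, $M$ has no path, even of length zero, from $\{x,y\}$ to $\{p,q\}$. So no cycle arises. The nodes $p$ and $q$ are distinct and were free, so each keeps an outgoing tree edge. The edges leaving $r$ and $w$ are tree edges. We thus obtain a network $N\in\TC(n,k)$ with a marked edge $r\to w$ of type $\ty{RF}$, an ordering $(p,q)$ of the parents of $r$, and an ordering $(x,y)$ of the children of $w$.

Conversely, given such data, delete $r$ and $w$ and add the edges $e=(p\to x)$ and $f=(q\to y)$. Both are tree edges because $w$ was free, so $p$ and $q$ become free. In $N$ there is a path from each of $p,q$ to each of $x,y$. So a cycle in the new graph, or a path in it from $\{x,y\}$ to $\{p,q\}$, would give a cycle in $N$. Hence the new graph is a network $M$, and $(M,e,f)\in A\cap B$.

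The two operations are mutually inverse, and each edge of type $\ty{RF}$ has $2\cdot2$ choices of orderings. Therefore
\begin{equation}\label{eq:merge}
\ed{RF}=\tfrac14|A\cap B|.
\end{equation}

\subsection*{Step 5. Inclusion--exclusion}

In an acyclic graph, two distinct edges cannot each be below the other, so $A\cup B=\Omega$. Exchanging $e$ and $f$ shows that $|A|=|B|$. Also $|\Omega|=2m(2m-2)\,a_{n,k-1}$. By \eqref{eq:link} and \eqref{eq:merge},
\[
\ed{FP}-\ed{PF}-\ed{RF}
=\frac{|A|+|B|-|A\cap B|}{4}
=\frac{|\Omega|}{4}
=m(m-1)\,a_{n,k-1}.
\]
Substituting this, together with \eqref{eq:leaf} and $\ed{OP}=2m\,a_{n,k-1}$, into \eqref{eq:balance} gives
\[
m\,a_{n,k}=n(2n+k-3)\,a_{n-1,k}+m(m+1)\,a_{n,k-1}.
\]
Dividing by $m=n-k$ proves the theorem. \qed

\section{Two remarks}

\paragraph{An example.}
Let $n=3$ and $k=1$, so $m=2$. Each of the three trees in $\TC(3,0)$ contributes $8$ triples to $\Omega$, of which $6$ lie in $A$ and $4$ lie in $A\cap B$. Since $a_{2,1}=2$, equation \eqref{eq:balance} reads
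\[
2\,a_{3,1}=24+12+18-9-3=42,
\]
in agreement with the known value $a_{3,1}=21$.

\paragraph{The word form of the identity.}
Pons and Batle stated their conjecture as
\[
a_{n,k}=\frac{n!}{(n-k)!}\,c_{n-1,k}\qquad(0\le k<n),
\]
where $c_{n,k}$ counts certain words. By \cite[Proposition~4]{PB}, these numbers are determined by $c_{0,0}=1$ and
\[
c_{n,k}=c_{n,k-1}+(2n+k-1)\,c_{n-1,k}\qquad(n\ge1,\ 0\le k\le n),
\]
with $c_{n,k}=0$ unless $0\le k\le n$. Multiplying the theorem by $(n-k)!/n!$ shows that $(n-k)!\,a_{n,k}/n!$ has the same recurrence and boundary values as $c_{n-1,k}$. So this form follows as well.

\end{document}
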